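\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{exmp}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Rlin}{R^{\mathrm{lin}}_s}

\begin{document}
\title{Caching with Secure Delivery: A Factor of Two for All Parameters and Exact Results for Linear Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In caching with secure delivery, a server with $N$ files serves $K$ users, each with a cache of $M$ files, through a broadcast that must reveal nothing to a wiretapper. The scheme of Sengupta, Tandon and Clancy was known to be optimal within a factor of $8$, except for small caches with $K>N$, where no constant factor was known. We prove a converse which shows that the scheme is within a factor of $2$ of optimal for all $N$, $K$ and $M$, and exactly optimal for $M\le 1+(N-1)/K$. We then remove the remaining gap for linear schemes with arbitrary coded placement in three cases. The scheme is optimal among linear schemes at every cache size if $N=2$, if $N\ge K(K^2+5)/6$, and in the limit $K\to\infty$ for every $N$. For all parameters, no linear scheme can save more than one file of memory. The same method shows that, without any security constraint, the Maddah-Ali--Niesen scheme is optimal among linear schemes for any number of users once the library is large enough.
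\end{abstract}

\section{Introduction}
Coded caching trades memory at the users for traffic on a shared link. In the \emph{storage phase}, a server with $N$ files fills the caches of $K$ users, each of size $M$ files, without knowing their demands. In the \emph{delivery phase}, each user requests a file and the server answers with one broadcast of size $R$ files. Maddah-Ali and Niesen showed that designing the two phases together gives a gain that grows with the total cache size, under both centralized \cite{MAN} and decentralized \cite{MANdec} placement.

The optimal memory-rate tradeoff is known when placement is uncoded \cite{WTP,YMAexact}, but coded placement can do better \cite{MAN,CFL}. For arbitrary schemes, Yu, Maddah-Ali and Avestimehr \cite{YMA} determined the tradeoff within a factor of $2.00884$. For large $N$ they obtained a factor of $2$, the exact tradeoff for $K\le5$, and about half of the tradeoff curve for larger $K$. Cao and Xu \cite{CaoXu} found the optimal \emph{linear} tradeoff for $N=K=3$.

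Sengupta, Tandon and Clancy \cite{STC} added the requirement that the broadcast be independent of the files. They stored keys alongside the data and proved that the resulting scheme is within a factor of $17$ of optimal when $M\ge\max\{1,\,1+\frac{(K-N)(N-1)}{KN}\}$. They left the remaining small-cache regime open. Bahrami \emph{et al.} \cite{BATV} determined the tradeoff under uncoded placement when $K\le N$. Yan and Tuninetti \cite{YT} lowered the factor to $8$, outside the regime $K>N$, $1\le M<2$. A different model, in which files must also be hidden from users who did not request them, is studied in \cite{RPKP,FLK25,FLK26}. The converses for that model rely on this stronger constraint.

The main contribution of this paper is a pair of converse arguments for the problem of \cite{STC}. The first applies to all schemes. It gives a factor of $2$ for all parameters, including the open regime, and the exact tradeoff for small caches. The second applies to linear schemes, with no restriction on how files and keys are mixed in the caches. It gives the exact tradeoff for two files and for many files, and a variant covers the limit of many users. These results suggest that the scheme of \cite{STC} is exactly optimal for all parameters. We do not prove this in full, and Section~\ref{sec:disc} states what remains.

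\section{System Model}
Throughout, $N\ge2$, $[k]=\{1,\dots,k\}$, and
\[
n=N-1,\qquad m=M-1,\qquad \mu=\frac{m}{n}=\frac{M-1}{N-1}.
\]
The library $W=(W_0,W_1,\dots,W_n)$ consists of independent uniform files of $F$ bits each. The server also has private randomness, independent of $W$. The cache $Z_k$ of user $k\in[K]$ has at most $MF$ bits. For each demand $d\in\{0,\dots,n\}^K$, the broadcast $X_d$ has at most $RF$ bits. All caches and broadcasts are functions of $W$ and the randomness.

\begin{defn}
A pair $(M,R)$ is \emph{securely achievable} if, for every $\epsilon>0$ and all large $F$, there is a scheme in which, for every $d$, each user $k$ recovers $W_{d_k}$ from $(X_d,Z_k)$ with error probability at most $\epsilon$, and $I(X_d;W)\le\epsilon$. The infimum of such $R$ is $R_s^*(M)$.
\end{defn}

We measure entropy in units of one file. By Fano's inequality, the two requirements become
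\begin{equation}\label{eq:constraints}
H(W_{d_k}\mid X_d,Z_k)=0,\qquad I(X_d;W)=0,
\end{equation}
up to terms that vanish as $\epsilon\to0$ and $F\to\infty$. Our proofs use \eqref{eq:constraints} a number of times that depends only on $N$ and $K$, so we omit these terms.

\begin{defn}
A scheme is \emph{linear} if the files are uniform in $\mathbb F^B$ for a finite field $\mathbb F$, the randomness is a uniform vector over $\mathbb F$, and each $Z_k$ and $X_d$ is a linear function of the files and the randomness, with at most $MB$ and $RB$ symbols respectively. The infimum of $R$ over linear schemes satisfying \eqref{eq:constraints} is $\Rlin(M)$.
\end{defn}

Requiring \eqref{eq:constraints} exactly is no restriction here. A linear scheme with error probability below $1/2$ and leakage below one bit has no error and no leakage.

We use two achievability results of \cite{STC}, valid for $1\le M\le N$. The centralized scheme is linear and achieves $R_s^C(M)$, the piecewise linear interpolation of the points
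\[
\mu=\frac tK,\qquad R=\frac{K-t}{t+1},\qquad t=0,1,\dots,K.
\]
This function is convex, so
\begin{equation}\label{eq:lines}
R_s^C(M)=\max_{\tau\in[K]}\Lambda_\tau(\mu),\qquad
\Lambda_\tau(x)=\frac{2K-\tau+1}{\tau+1}-\frac{K(K+1)}{\tau(\tau+1)}\,x,
\end{equation}
where $\Lambda_\tau$ is the line through the points $t=\tau-1$ and $t=\tau$. The decentralized scheme achieves
\begin{equation}\label{eq:dec}
R_s^D(M)=\frac{1-\mu}{\mu}\left(1-(1-\mu)^K\right),\qquad R_s^D(1)=K.
\end{equation}

\section{Centralized Caching with Secure Delivery}
Our first result is a lower bound that holds for every scheme, linear or not.

\begin{thm}\label{th:conv}
For $N\ge2$ files and $K$ users, each with a cache of size $1\le M\le N$,
\begin{equation}\label{eq:conv}
R_s^*(M)\ \ge\ \max_{s\in[K]}\left(s-\frac{s(s+1)}{2}\cdot\frac{M-1}{N-1}\right).
\end{equation}
\end{thm}

The proof is in Appendix~\ref{app:conv}. In the cut-set bound of \cite{STC}, the number $s$ of users cannot exceed $N$. In \eqref{eq:conv} it can be as large as $K$, and this is what closes the small-cache regime.

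\begin{thm}\label{th:gap}
For all $N\ge2$, $K\ge1$ and $1\le M\le N$,
\[
R_s^*(M)\le R_s^C(M)\le 2R_s^*(M).
\]
Moreover, for $1\le M\le1+\frac{N-1}{K}$,
\[
R_s^*(M)=R_s^C(M)=K-\frac{K(K+1)}{2}\cdot\frac{M-1}{N-1}.
\]
\end{thm}

The proof is in Appendix~\ref{app:gap}. In particular, $R_s^*(1)=K$ even if there are only two files. The case $s=1$ of \eqref{eq:conv}, already in \cite{STC}, is tight for $M\ge N-\frac{N-1}K$. Hence the whole tradeoff is known for $K=2$, and every corner point of $R_s^C$ is optimal for $K=3$.

\begin{remark}[Comparison with non-secure caching]
Without security, the bound $R\ge s-\frac{s(s+1)}2\frac MN$ is proved in \cite{YMA} for $N\ge K(K+1)/2$. It is false for small libraries: the pair $(M,R)=(1/2,1)$ is achievable when $N=K=2$ \cite{MAN}. Theorem~\ref{th:conv} shows that, under secure delivery, the corresponding bound needs no condition on $N$. \hfill$\Diamond$
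\end{remark}

\subsection{Intuition behind Theorem \ref{th:conv} (Converse)}
A user who requests $W_0$ must spend one unit of its cache on decoding it. Given the broadcast and $W_0$, at most $m=M-1$ units of that cache remain uncertain.

\begin{exmp}
Let $N=K=2$ and condition all entropies on $W_0$. Under the demand $(1,0)$, the broadcast is independent of $W_1$, so $H(Z_1)\ge1$. Under the demand $(0,1)$, the broadcast and $Z_1$ leave at least $1-m$ units of $W_1$ unknown, so $H(Z_2\mid Z_1)\ge1-m$. Under the demand $(0,0)$, we have $H(Z_1,Z_2)\le R+2m$. Together these give $R\ge2-3m=5-3M$, the line through the achievable points $(1,2)$ and $(3/2,1/2)$. \hfill$\Diamond$
\end{exmp}

For larger $N$, we follow the chain rule argument of \cite{YMA}, which reveals caches and requested files alternately. That argument weakens as more files are revealed, and it stops when the files run out. Security allows it to be \emph{restarted}. Whatever the broadcast shares with the caches and files revealed so far must be paid for by key entropy in those caches, and key entropy does not depend on the demand. We may therefore switch all earlier users to $W_0$ and begin a new block of $N-1$ users. Each restart has a cost. If the block boundaries are shifted uniformly at random, this cost cancels the unknown terms of the chain exactly.

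The bound of $M-1$ on the residual cache entropy, and blocks of $N-1$ users preceded by users who request a common file, were used by Fang, Liu and Kang \cite{FLK26} in the model with privacy against users. The new steps here are the use of the chain inside each block and the cancellation under a random shift.

\section{Decentralized Caching with Secure Delivery}
The same converse applies to the decentralized scheme, for which \cite{STC} proved a factor of $17$ when $M\ge1+\frac{N-1}N$.

\begin{corr}\label{cor:dec}
For all $N\ge2$, $K\ge1$ and $1\le M\le N$,
\[
R_s^C(M)\le R_s^D(M)\le2R_s^*(M).
\]
\end{corr}

The proof is in Appendix~\ref{app:gap}. Thus decentralized placement of the data costs at most a factor of $2$ relative to the best centralized scheme.

\section{Linear Caching with Secure Delivery}
We now ask whether coded placement can gain any part of the remaining factor of $2$. For linear schemes we can rule this out in several cases.

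\begin{thm}\label{th:lin}
Consider $N\ge2$ files and $K$ users.
\begin{enumerate}
\item[(a)] If $N=2$ or $N\ge K(K^2+5)/6$, then $\Rlin(M)=R_s^C(M)$ for all $1\le M\le N$.
\item[(b)] For all $N$, $K$ and $1\le M\le N-1$, we have $R_s^C(M+1)\le\Rlin(M)\le R_s^C(M)$.
\end{enumerate}
\end{thm}

Part (b) says that no linear scheme saves more than one file of memory. Except for the case $N=2$, Theorem~\ref{th:lin} rests on the following result about the original problem of \cite{MAN}.

\begin{thm}\label{th:plain}
Consider a linear caching scheme with no security constraint, for $n$ files and $K$ users, with cache size $m$ and rate $R$. Let $\tau\in[K]$.
\begin{enumerate}
\item[(a)] $R\ge\Lambda_\tau\big((m+1)/n\big)$.
\item[(b)] If $n\ge K$ and $n-K+1\ge\frac{K^3-K}{3\tau}$, then $R\ge\Lambda_\tau(m/n)$.
\end{enumerate}
In particular, if $K\ge2$ and $n\ge K-1+\frac{K^3-K}3$, then the scheme of \cite{MAN}, whose rate is $\max_\tau\Lambda_\tau(m/n)$, is optimal among linear schemes at every cache size.
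\end{thm}

Both theorems are proved in Appendix~\ref{app:lin}. For large libraries and arbitrary schemes, the lines $\Lambda_\tau$ were established in \cite{YMA} for $\tau=1$ and for $\tau$ above roughly $K/2$. To our knowledge, the remaining lines were open even for linear schemes.

The next result concerns the opposite regime, in which users far outnumber files.

\begin{thm}\label{th:many}
For every $N\ge2$ and $1<M\le N$,
\[
\lim_{K\to\infty}\Rlin(M)=\lim_{K\to\infty}R_s^C(M)=\frac{N-M}{M-1}.
\]
\end{thm}

The proof is in Appendix~\ref{app:many}.

\subsection{Intuition behind Theorems \ref{th:lin} and \ref{th:plain} (Converse)}
Take $b$ independent copies of the files and keys, encode them with a Reed--Solomon code, and let user $k$ apply its caching function to the $k$th code symbol. By linearity, $b$ broadcasts serve all users of this larger system. The chain rule then gives a lower bound on $bR$, with unknown entropy terms of both signs.

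Revealing one code symbol turns the system with $b$ copies into the system with $b-1$ copies. As a result, the positive terms for $b$ copies equal the negative terms for $b-1$ copies. Summing over $b=1,\dots,\tau$ cancels everything except terms bounded by the cache size, and what remains is the line $\Lambda_\tau$.

\section{Discussion and Open Problems}\label{sec:disc}
The natural conjecture is that $R_s^*(M)=R_s^C(M)$ for all $N\ge2$, $K$ and $M$. The first two items below describe the cases not settled here.

\noindent$\bullet$ \textit{Nonlinear schemes:} Away from the first and last segments of $R_s^C$, we prove only the factor of $2$ for arbitrary schemes. A non-secure scheme $(M,R)$ becomes a secure scheme $(M+R,R)$ when all users store a common key. The two problems therefore coincide as $N\to\infty$ with $K$ and $M/N$ fixed, and any smaller uniform constant would also improve the large-library factor in \cite{YMA}.

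\noindent$\bullet$ \textit{Linear schemes with a moderate library:} For $3\le N<K(K^2+5)/6$, a gap of up to one file of memory remains on the intermediate segments. We have no reason to believe that the cubic threshold is necessary.

\noindent$\bullet$ \textit{Additional constraints:} The scheme of \cite{YT} achieves $R_s^C(M)$ while also providing demand privacy and linear function retrieval. Our converses apply to that more constrained problem, so its gap is also at most $2$ for all parameters.

\section{Conclusion}
The key-based scheme of \cite{STC} is within a factor of $2$ of optimal for all parameters and is exactly optimal for small caches. Among linear schemes it is optimal at every cache size for two files, for large libraries, and in the limit of many users. In all other cases, linear coded placement can save at most one file of memory.

\appendices

\section{Proof of Theorem \ref{th:conv}}\label{app:conv}
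\begin{lem}\label{lem:res}
If $d_k=0$, then $H(Z_k\mid X_d,W_0)\le m$.
\end{lem}
\begin{proof}
By \eqref{eq:constraints}, $M\ge H(Z_k\mid X_d)=H(Z_k,W_0\mid X_d)=1+H(Z_k\mid X_d,W_0)$.
\end{proof}

Write $Z_{[k]}=(Z_1,\dots,Z_k)$. For $0\le k\le K$, define
\[
g(k)=H(Z_{[k]}\mid W),\qquad \phi(k)=H(W\mid Z_{[k]},W_0),\qquad \delta(k)=km-n+\phi(k).
\]
Here $g(k)$ is the key entropy of the first $k$ caches, and $\delta(k)$ will be the cost of a restart. Note that $g(0)=\delta(0)=0$ and $I(Z_{[k]};W\mid W_0)=n-\phi(k)$.

Let $X$ be the broadcast when all users request $W_0$. By security and Lemma~\ref{lem:res},
\[
n-\phi(k)\le I(Z_{[k]},X;W\mid W_0)=I(Z_{[k]};W\mid X,W_0)\le km.
\]
Hence $\delta(k)\ge0$.

For a uniformly random permutation $\pi$ of $[n]$ and $x\in[n]$, let
\[
p(k,x)=\mathbb E_\pi\,H\big(W_{\pi(x)}\mid Z_{[k]},W_0,W_{\pi(1)},\dots,W_{\pi(x-1)}\big).
\]
Since conditioning reduces entropy, $p(k,x)$ is nonincreasing in $x$. By the chain rule,
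\begin{equation}\label{eq:psum}
\sum_{x=1}^np(k,x)=\phi(k).
\end{equation}

\begin{lem}\label{lem:block}
If $u\ge0$, $1\le v\le n$ and $u+v\le K$, then
\begin{equation}\label{eq:block}
\min\{R,\,g(u+v)\}\ \ge\ g(u)-\delta(u)+\sum_{x=1}^vp(u+x,x).
\end{equation}
\end{lem}
\begin{proof}
Fix $\pi$. Let user $u+x$ request $W_{\pi(x)}$ for $x\in[v]$, and let all other users request $W_0$. Let $X$ be the broadcast and put $J=I(X;Z_{[u+v]},W)$. Then $J\le R$. By security, we also have $J=I(X;Z_{[u+v]}\mid W)\le g(u+v)$.

To bound $J$ from below, apply the chain rule in the order
\[
W_0,\ Z_{[u]},\ Z_{u+1},\ W_{\pi(1)},\ Z_{u+2},\ W_{\pi(2)},\ \dots,\ Z_{u+v},\ W_{\pi(v)}.
\]
Keep only the terms for $Z_{[u]}$ and the files $W_{\pi(x)}$. Since $W_{\pi(x)}$ is determined by $(X,Z_{u+x})$,
\[
J\ge I(X;Z_{[u]}\mid W_0)+\sum_{x=1}^vH\big(W_{\pi(x)}\mid Z_{[u+x]},W_0,W_{\pi(1)},\dots,W_{\pi(x-1)}\big).
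\]
By Lemma~\ref{lem:res},
\[
I(X;Z_{[u]}\mid W_0)\ge H(Z_{[u]}\mid W_0)-um=g(u)+n-\phi(u)-um=g(u)-\delta(u).
\]
Averaging over $\pi$ gives \eqref{eq:block}.
\end{proof}

Fix $s\in[K]$ and a shift $r\in[n]$. Cut the sequence $1,\dots,s$ after each element of
\[
C_r=\{u\in[s-1]:u\equiv r \pmod n\}.
\]
The resulting blocks have length at most $n$. Apply Lemma~\ref{lem:block} to each block, using the bound on $R$ for the last block and the bound on $g$ for the others. The values of $g$ telescope, and we obtain
\begin{equation}\label{eq:shift}
R\ge\sum_{k=1}^sp(k,x_r(k))-\sum_{u\in C_r}\delta(u),
\end{equation}
where $x_r(k)$ is the position of $k$ within its block.

Let $y_r(k)\in[n]$ be congruent to $k-r$ modulo $n$. If $k>r$, then $x_r(k)=y_r(k)$. If $k\le r$, then $x_r(k)=k\le k-r+n=y_r(k)$. In both cases $p(k,x_r(k))\ge p(k,y_r(k))$.

As $r$ ranges over $[n]$, so does $y_r(k)$, and each $u\in[s-1]$ lies in exactly one $C_r$. Average \eqref{eq:shift} over $r$, and use \eqref{eq:psum} and $\delta(s)\ge0$:
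\[
R\ge\frac1n\sum_{k=1}^s\phi(k)-\frac1n\sum_{u=1}^{s-1}\delta(u)
\ge\frac1n\sum_{k=1}^s\big(\phi(k)-\delta(k)\big)=\sum_{k=1}^s(1-k\mu).
\]
The last sum is $s-\frac{s(s+1)}2\mu$, which proves Theorem~\ref{th:conv}. \qed

\section{Proof of Theorem \ref{th:gap} and Corollary \ref{cor:dec}}\label{app:gap}
For $s=K$, the bound \eqref{eq:conv} is $\Lambda_1(\mu)$, which equals $R_s^C(M)$ when $\mu\le1/K$. This proves the exact statement, and also the case $\mu=0$ of the others.

Now let $\mu>0$, and let $t$ be binomial with parameters $K$ and $\mu$. By convexity of $R_s^C$,
\[
R_s^C(M)\le\mathbb E\left[\frac{K-t}{t+1}\right]=\sum_{j=0}^{K-1}\binom K{j+1}\mu^j(1-\mu)^{K-j}=R_s^D(M).
\]
By \eqref{eq:dec}, $R_s^D(M)\le(1-\mu)\min\{K,1/\mu\}$. It remains to show that \eqref{eq:conv} is at least half of this quantity. The comparison is the one made in \cite{YMA}.

\noindent\underline{\textbf{Case 1:}} $\mu\le1/K$. Taking $s=K$,
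\[
K-\frac{K(K+1)}2\mu-\frac{K(1-\mu)}2=\frac K2(1-K\mu)\ge0.
\]
\underline{\textbf{Case 2:}} $\mu>1/K$. Taking $s=\lfloor1/\mu\rfloor\in[K]$,
\[
s-\frac{s(s+1)}2\mu-\frac{1-\mu}{2\mu}=\frac{(1-s\mu)\big((s+1)\mu-1\big)}{2\mu}\ge0.
\]
Thus $R_s^C(M)\le R_s^D(M)\le2R_s^*(M)$. \qed

\section{Proof of Theorems \ref{th:lin} and \ref{th:plain}}\label{app:lin}
In a linear scheme, the files and the randomness form a uniform vector in a space $\Omega$. Every file, cache and broadcast is a linear map on $\Omega$, and its entropy is its rank divided by $B$. Conditioning on a linear map is the same as restricting $\Omega$ to its kernel. Ranks do not change under field extension, so we may assume that $\mathbb F$ contains distinct elements $\alpha_1,\dots,\alpha_K$.

\subsection*{Two Lemmas}
For $b\ge0$, let $P$ be a uniformly random polynomial of degree less than $b$ with coefficients in $\Omega$, where $P=0$ if $b=0$. Write $H_b$ for entropy under this distribution. For a linear map $A$ on $\Omega$, let $A[P]$ be the polynomial obtained by applying $A$ to each coefficient, and put
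\[
A^{(j)}=A(P(\alpha_j)),\qquad S_k=\big(Z_1^{(1)},\dots,Z_k^{(k)}\big).
\]
The coefficients of $P$ are independent, so $H_b(A[P])=bH(A)$. For $b\ge1$, each $P(\alpha_j)$ is uniform on $\Omega$. By linearity, $A^{(j)}$ is the value of $A[P]$ at $\alpha_j$. In particular,
\begin{equation}\label{eq:decode}
H_b(X_d[P])\le bR,\qquad H_b\big(W_{d_k}^{(k)}\mid X_d[P],Z_k^{(k)}\big)=0.
\end{equation}

\begin{lem}\label{lem:poly}
Let $b\ge1$. Let $\mathcal A$ and $\mathcal A'$ be lists of variables, each of the form $A[P]$ or $A^{(j)}$ with $j\ne k$. Then
\[
H_b(\mathcal A\mid\mathcal A',P(\alpha_k))=H_{b-1}(\mathcal A\mid\mathcal A').
\]
\end{lem}
\begin{proof}
Write $P(x)=P(\alpha_k)+(x-\alpha_k)\tilde P(x)$. Then $\tilde P$ is uniform of degree less than $b-1$ and is independent of $P(\alpha_k)$. Given $P(\alpha_k)$, the variables $A[P]$ and $A[\tilde P]$ determine each other. So do $A(P(\alpha_j))$ and $A(\tilde P(\alpha_j))$, because $\alpha_j\ne\alpha_k$.
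\end{proof}

Fix $\tau\in[K]$ and put $K_b=K-\tau+b$ for $0\le b\le\tau$.

\begin{lem}\label{lem:tel}
Suppose that $\Sigma_0=0$, that $\Sigma_\tau\le\frac{K(K+1)}2x+\tau\gamma$, and that
\begin{equation}\label{eq:level}
bR\ge K_b+\Sigma_{b-1}-\Sigma_b+\gamma\qquad\text{for all }b\in[\tau].
\end{equation}
Then $R\ge\Lambda_\tau(x)$.
\end{lem}
\begin{proof}
Summing \eqref{eq:level} over $b$ gives $\frac{\tau(\tau+1)}2R\ge\frac{\tau(2K-\tau+1)}2-\frac{K(K+1)}2x$.
\end{proof}

\subsection*{Proof of Theorem \ref{th:lin}(a) for $N=2$}
Here $\mu=m$. Restrict $\Omega$ to the kernel of $W_0$. For $k\in[K]$, let $X_k$ be the broadcast when user $k$ requests $W_1$ and all others request $W_0$. Let $X_{K+1}$ be the broadcast when all users request $W_0$. Define
\[
c_b(k)=H_b(S_{k-1}\mid X_k[P]),\qquad k\in[K+1].
\]
Then $c_0(k)=0$, and $c_b(k)\le(k-1)m$ by Lemma~\ref{lem:res}.

For $b\ge1$ and $k\le K$,
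\begin{align*}
H_b(S_k)-H_b(S_{k-1})&\ge H_b\big(Z_k^{(k)}\mid S_{k-1},X_k[P]\big)\\
&\ge H_b\big(W_1^{(k)}\mid S_{k-1},X_k[P]\big)\\
&=H_b\big(W_1^{(k)}\mid X_k[P]\big)+H_b\big(S_{k-1}\mid W_1^{(k)},X_k[P]\big)-c_b(k)\\
&\ge1+c_{b-1}(k)-c_b(k).
\end{align*}
The second line uses \eqref{eq:decode}. In the last line, the first term is $1$ by security. The second term is bounded by conditioning further on $P(\alpha_k)$ and applying Lemma~\ref{lem:poly}.

Sum this inequality over $k\le K_b$, and combine it with
\[
bR\ge H_b(X_{K_b+1}[P])\ge H_b(S_{K_b})-c_b(K_b+1).
\]
Since $K_b=K_{b-1}+1$, we obtain \eqref{eq:level} with $\gamma=0$ and $\Sigma_b=\sum_{k=1}^{K_b+1}c_b(k)$. Also $\Sigma_\tau\le\frac{K(K+1)}2m$. By Lemma~\ref{lem:tel}, $R\ge\Lambda_\tau(\mu)$ for every $\tau$, and \eqref{eq:lines} completes the proof. \qed

\subsection*{Proof of Theorem \ref{th:plain}(a)}
With no security constraint, the randomness may be set to zero. So in both parts of Theorem~\ref{th:plain}, $\Omega$ is the space of the files $(W_1,\dots,W_n)$.

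Choose $d_1,\dots,d_K$ independently and uniformly from $[n]$. Put
\[
G_k=\big(Z_j^{(j)},W_{d_j}^{(j)}\big)_{j\le k},\qquad \sigma_b(k)=\frac1n\,\mathbb E_d\,H_b(G_k).
\]
For every $d$, the chain rule and \eqref{eq:decode} give
\[
bR\ge\sum_{k=1}^{K_b}I_b\big(X_d[P];W_{d_k}^{(k)}\mid G_{k-1},Z_k^{(k)}\big)=\sum_{k=1}^{K_b}H_b\big(W_{d_k}^{(k)}\mid G_{k-1},Z_k^{(k)}\big).
\]
The conditioning in the $k$th term does not depend on $d_k$. By subadditivity and Lemma~\ref{lem:poly}, the average of this term over $d_k$ is at least
\[
\frac1nH_b\big(P(\alpha_k)\mid G_{k-1},Z_k^{(k)}\big)=\frac1n\Big(n+H_{b-1}(G_{k-1})-H_b\big(G_{k-1},Z_k^{(k)}\big)\Big).
\]
Since $H_b(G_{k-1},Z_k^{(k)})\le H_b(G_k)$, the expectation of the $k$th term is at least $1+\sigma_{b-1}(k-1)-\sigma_b(k)$.

This gives \eqref{eq:level} with $\gamma=0$ and $\Sigma_b=\sum_{k=1}^{K_b}\sigma_b(k)$. Finally, $\sigma_\tau(k)\le k(m+1)/n$, so Lemma~\ref{lem:tel} applies with $x=(m+1)/n$. \qed

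\subsection*{Proof of Theorem \ref{th:plain}(b)}
Relabeling the users and the files gives another valid scheme. In this subsection, every entropy is averaged over all relabelings, with the point $\alpha_j$ attached to the user labeled $j$. Put
\[
\mathbf W_v=(W_1[P],\dots,W_v[P]),\qquad f_{b,k}(v)=H_b(S_k\mid\mathbf W_v).
\]
Because the files are independent,
\[
f_{b,k}(v)-f_{b,k}(v+1)=I_b(S_k,\mathbf W_v;W_{v+1}[P]),
\]
which is nondecreasing in $v$. So $f_{b,k}$ is concave. Since $f_{b,k}(n)=0$, it follows that
\begin{equation}\label{eq:mono}
f_{b,k}(v)/(n-v)\ \text{ is nondecreasing for }0\le v<n.
\end{equation}

Define
\[
\sigma_b(k)=\frac{f_{b,k}(k-1)}{n-k+1},\qquad q_b(k)=H_b\big(W_k^{(k)}\mid S_k,\mathbf W_{k-1}\big).
\]
Let user $k$ request $W_k$, which is possible because $n\ge K$. The chain rule in the order $Z_1^{(1)},W_1[P],Z_2^{(2)},W_2[P],\dots$, together with \eqref{eq:decode}, gives
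\begin{equation}\label{eq:chain}
bR\ge\sum_{k=1}^{K_b}q_b(k).
\end{equation}
By symmetry among $W_k,\dots,W_n$, subadditivity and Lemma~\ref{lem:poly},
\[
(n-k+1)\,q_b(k)\ge H_b\big(P(\alpha_k)\mid S_k,\mathbf W_{k-1}\big)=(n-k+1)+f_{b-1,k-1}(k-1)-f_{b,k}(k-1).
\]
For $k\ge2$, applying \eqref{eq:mono} to $f_{b-1,k-1}$ yields
\begin{equation}\label{eq:q}
q_b(k)\ge1+\sigma_{b-1}(k-1)-\sigma_b(k).
\end{equation}

For $k=1$ we keep the exact value. Let $\nu=H(Z_1)/n\le m/n$ and $\gamma=\nu-I(Z_1;W_1)$. The function $v\mapsto H(Z_1\mid W_1,\dots,W_v)$ is $f_{1,1}$. It is concave, starts at $n\nu$, ends at $0$, and has first decrement $\nu-\gamma$. Hence $\gamma\ge0$ and
\begin{equation}\label{eq:single}
H(Z_1\mid W_1,\dots,W_{k-1})\le n\nu-(k-1)(\nu-\gamma)=(n-k+1)\nu+(k-1)\gamma.
\end{equation}
For $b\ge1$ we have $\sigma_b(1)=\nu$, so
\[
q_b(1)=1-I(Z_1;W_1)=1-\sigma_b(1)+\gamma.
\]
Together with \eqref{eq:chain} and \eqref{eq:q}, this proves \eqref{eq:level} with $\Sigma_b=\sum_{k=1}^{K_b}\sigma_b(k)$.

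It remains to bound $\Sigma_\tau$. By subadditivity and symmetry among the users, $f_{\tau,k}(k-1)\le kH(Z_1\mid W_1,\dots,W_{k-1})$. By \eqref{eq:single} and the hypothesis on $n$,
\[
\Sigma_\tau\le\sum_{k=1}^K\left(k\nu+\frac{k(k-1)}{n-k+1}\gamma\right)
\le\frac{K(K+1)}2\nu+\frac{K^3-K}{3(n-K+1)}\gamma
\le\frac{K(K+1)}2\cdot\frac mn+\tau\gamma.
\]
Lemma~\ref{lem:tel} now gives $R\ge\Lambda_\tau(m/n)$. \qed

\subsection*{Completion of the Proof of Theorem \ref{th:lin}}
Take a secure linear scheme, and let $X$ be the broadcast when all users request $W_0$. By security, $(W_1,\dots,W_n)$ maps $\ker X\cap\ker W_0$ onto $\mathbb F^{nB}$. Choose a subspace $\Omega_0\subseteq\ker X\cap\ker W_0$ on which this map is a bijection.

On $\Omega_0$, each cache has entropy at most $m$ by Lemma~\ref{lem:res}. Each broadcast has entropy at most $R$, and decoding still succeeds. We thus have a linear scheme for $n$ files with cache size $m$ and rate $R$, to which Theorem~\ref{th:plain} applies.

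Theorem~\ref{th:plain}(a) and \eqref{eq:lines} give $R\ge R_s^C(M+1)$, which is part (b).

For part (a), suppose $N\ge K(K^2+5)/6$. Then $n-K+1=N-K\ge(K^3-K)/6$. So Theorem~\ref{th:plain}(b) gives $R\ge\Lambda_\tau(\mu)$ for $2\le\tau\le K$, and Theorem~\ref{th:conv} gives $R\ge\Lambda_1(\mu)$. By \eqref{eq:lines}, $R\ge R_s^C(M)$. \qed

\section{Proof of Theorem \ref{th:many}}\label{app:many}
Appendix~\ref{app:gap} shows that $\Rlin(M)\le R_s^C(M)\le1/\mu-1=\frac{N-M}{M-1}$, so only the lower bound needs proof.

Take a secure linear scheme and restrict $\Omega$ to the kernel of $W_0$. Identify each linear variable with the space of linear forms that it determines. Then $H(U)=\dim U/B$ for any space $U$ of forms, and joint variables correspond to sums of spaces.

For a nonempty set $T$ of users and $\beta>0$, define
\[
\Phi_T^\beta(U)=\frac1{|T|}\sum_{k\in T}H(Z_k\cap U)-\beta H(U),\qquad \Psi_T(\beta)=\max_U\Phi_T^\beta(U)\in[0,M].
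\]
Since $(Z_k\cap U)+(Z_k\cap U')\subseteq Z_k\cap(U+U')$, the function $\Phi_T^\beta$ is supermodular:
\[
\Phi_T^\beta(U+U')+\Phi_T^\beta(U\cap U')\ge\Phi_T^\beta(U)+\Phi_T^\beta(U').
\]
It therefore has a largest maximizer $U_T(\beta)$, which is $0$ for $\beta>1$. These spaces form a Harder--Narasimhan filtration \cite{HN}. We prove the three properties that we need.

\begin{lem}\label{lem:hn}
For every subspace $Y$ and all $\beta,\eta>0$,
\begin{align}
\eta\,H\big(U_T(\beta+\eta)\mid Y\big)&\le\Psi_T(\beta)-\Phi_T^\beta(Y),\label{eq:hn1}\\
H(Y)&\ge\int_0^\infty\frac1{|T|}\sum_{k\in T}H\big(Y\cap Z_k\mid U_T(\beta)\big)\frac{d\beta}{\beta^2},\label{eq:hn2}\\
\int_0^\infty H\big(U_T(\beta)\mid Y\big)\,d\beta&\le\frac1{|T|}\sum_{k\in T}H(Z_k\mid Y).\label{eq:hn3}
\end{align}
\end{lem}
\begin{proof}
Let $A=U_T(\beta+\eta)$. By supermodularity and the optimality of $A$ at $\beta+\eta$,
\[
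\Phi_T^\beta(A+Y)-\Phi_T^\beta(Y)\ge\Phi_T^\beta(A)-\Phi_T^\beta(A\cap Y)\ge\eta\big(H(A)-H(A\cap Y)\big).
\]
This proves \eqref{eq:hn1}.

Taking $Y=U_T(\beta)$ in \eqref{eq:hn1} shows that $U_T(\beta)$ grows as $\beta$ decreases. It passes through a finite chain $0=U_0\subset U_1\subset\dots\subset U_h$, with jumps at points $\beta_1>\dots>\beta_h>0$. By continuity, both $U_{i-1}$ and $U_i$ maximize $\Phi_T^{\beta_i}$. Letting $\beta\to0$ shows that $U_h$ contains $Z_k$ for every $k\in T$.

Put $\Delta_i(Y)=H(Y\cap U_i)-H(Y\cap U_{i-1})$ and $U=U_{i-1}+(Y\cap U_i)$. Then
\[
H(U)-H(U_{i-1})=\Delta_i(Y),\qquad H(Z_k\cap U)-H(Z_k\cap U_{i-1})\ge\Delta_i(Y\cap Z_k).
\]
Since $\Phi_T^{\beta_i}(U)\le\Phi_T^{\beta_i}(U_{i-1})$, we get
\begin{equation}\label{eq:slope}
\frac1{|T|}\sum_{k\in T}\Delta_i(Y\cap Z_k)\le\beta_i\,\Delta_i(Y).
\end{equation}
Equality holds when $Y$ is the whole space, because then $U=U_i$.

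Divide \eqref{eq:slope} by $\beta_i$ and sum over $i$. This gives \eqref{eq:hn2}, since $H(Y\cap Z_k\mid U_T(\beta))=\sum_{i:\beta_i<\beta}\Delta_i(Y\cap Z_k)$.

Finally, subtract \eqref{eq:slope} from its equality case and sum over $i$:
\[
\frac1{|T|}\sum_{k\in T}H(Z_k\mid Y)\ge\sum_i\beta_i\big(H(U_i\mid Y)-H(U_{i-1}\mid Y)\big).
\]
The right side is the integral in \eqref{eq:hn3}.
\end{proof}

\subsection*{Choice of the Demand}
Fix an integer $r\ge2$ and suppose that $K\ge(nr)^r$. Let $\psi(a)=\mathbb E\int_0^1\Psi_T(\beta)\,d\beta$, where $T$ is a uniformly random set of $a$ users. Since $0\le\psi\le M$, there is some $a\in\{1,nr,\dots,(nr)^{r-1}\}$ with
\[
\psi(a)-\psi(nra)\le M/r.
\]
Choose a uniformly random set $J$ of $nra$ users, and uniformly random disjoint subsets $T_1,\dots,T_n$ of $J$, each of size $a$. Users in $T_i$ request $W_i$, and all others request $W_0$. Let $X$ be the broadcast.

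Put $e_i(\beta)=\Psi_{T_i}(\beta)-\Phi_{T_i}^\beta(U_J(\beta))$. This is nonnegative, and it vanishes for $\beta>1$. Given $J$, the expectation of $\Phi_{T_i}^\beta(U_J(\beta))$ is $\Psi_J(\beta)$. Hence
\begin{equation}\label{eq:err}
\mathbb E\int_0^\infty e_i(\beta)\,d\beta=\psi(a)-\psi(nra)\le\frac Mr.
\end{equation}

A fraction $1/r$ of the users in $J$ request a file other than $W_0$, and for them $H(Z_k\mid X)\le m+1$. For the others, $H(Z_k\mid X)\le m$ by Lemma~\ref{lem:res}. So \eqref{eq:hn3} gives
\begin{equation}\label{eq:budget}
\int_0^\infty u(\beta)\,d\beta\le\mu+\frac1r,\qquad\text{where }u(\beta)=\min\Big\{1,\ \tfrac1nH\big(U_J(\beta)\mid X\big)\Big\}.
\end{equation}
By security, $H(W_1,\dots,W_n\mid X)=n$. Therefore
\begin{equation}\label{eq:need}
\frac1n\sum_{i=1}^nH\big(W_i\mid X,U_J(\beta)\big)\ge1-u(\beta).
\end{equation}

\subsection*{Bound on the Rate}
Let $Y_i=X+W_i$, so that $H(Y_i)\le R+1$. For $k\in T_i$, every form $w\in W_i$ can be written as $w=x+z$ with $x\in X$ and $z\in Z_k$. Then $z=w-x\in Y_i\cap Z_k$. Thus $W_i\subseteq X+(Y_i\cap Z_k)$, and for every subspace $U$,
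\[
H(Y_i\cap Z_k\mid U)\ge H(W_i\mid X,U).
\]
Apply \eqref{eq:hn2} to $T_i$ and $Y_i$, discard the range $(0,\eta)$, and then apply \eqref{eq:hn1} with $Y=U_J(\beta)$:
\begin{align*}
R+1&\ge\int_0^\infty\frac{H\big(W_i\mid X,U_{T_i}(\beta+\eta)\big)}{(\beta+\eta)^2}\,d\beta\\
&\ge\int_0^\infty\frac{H\big(W_i\mid X,U_J(\beta)\big)}{(\beta+\eta)^2}\,d\beta-\frac1{\eta^3}\int_0^\infty e_i(\beta)\,d\beta.
\end{align*}
Average over $i$ and use \eqref{eq:need}. The weight $(\beta+\eta)^{-2}$ is decreasing and $0\le u\le1$, so \eqref{eq:budget} gives
\[
\int_0^\infty\frac{1-u(\beta)}{(\beta+\eta)^2}\,d\beta\ge\int_{\mu+1/r}^\infty\frac{d\beta}{(\beta+\eta)^2}=\frac1{\mu+1/r+\eta}.
\]
Taking expectations and using \eqref{eq:err}, we conclude that every secure linear scheme with $K\ge(nr)^r$ satisfies
\[
R+1\ge\frac1{\mu+1/r+\eta}-\frac M{r\eta^3}.
\]
Set $\eta=r^{-1/4}$ and let $r\to\infty$. This gives $\liminf_{K\to\infty}\Rlin(M)\ge1/\mu-1$, and proves Theorem~\ref{th:many}. \qed

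\end{document}
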